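\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,dsfont,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathds{1}}
\newcommand{\qeq}{\equiv^{q}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Row}{Row}

\title{Toggleability statistics without rooks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Defant, Hopkins, Poznanovi\'c, and Propp proved homomesies for rowmotion and
$q$-rowmotion by writing cardinality statistics as a constant plus a linear
combination of toggleability statistics. For minuscule posets, their proof goes
through the classification and uses rook statistics and computer calculations.
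We give a short uniform proof, valid for all $q$, which rests on one summation
by parts. We also give short proofs of their refinements, of their results for
root posets, and of their linear independence theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\J(P)$ be the set of order ideals of a finite poset $P$. \emph{Rowmotion}
is the permutation $\Row$ of $\J(P)$ determined by
$\max(\Row(I))=\min(P\setminus I)$. A \emph{statistic}, meaning a function on
$\J(P)$, is \emph{homomesic} if its average over a rowmotion orbit does not
depend on the orbit~\cite{PR}.

Many homomesies come from linear identities. For $p\in P$, let $\one_p$,
$\T^+_p$, and $\T^-_p$ be the indicator functions of the conditions $p\in I$,
$p\in\min(P\setminus I)$, and $p\in\max(I)$, and put
\[
\T_p=\T_p^+-\T_p^-,\qquad \T^q_p=\T_p^+-q\,\T_p^-.
\]
Write $f\equiv g$ if $f-g$ is a real linear combination of the $\T_p$, and
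$f\qeq g$ if it is an $\RR(q)$-linear combination of the $\T^q_p$. Since
$\T_p^+=\T_p^-\circ\Row$, each $\T_p$ sums to zero over every
orbit~\cite{Striker}. Thus $f\equiv c$, for a constant $c$, implies that $f$ is
homomesic with average $c$. The relation $\qeq$ plays the same role for
$q$-rowmotion~\cite[\S5.1]{DHPP}.

\begin{example}\label{ex:square}
On the six order ideals of the product of chains $[2]\times[2]$, one has
\[
(1+q^2)\sum_p\T^-_p=(1+q)-(1+q)\T^q_{1,1}-q\T^q_{1,2}-q\T^q_{2,1}+(1-q)\T^q_{2,2}.
\]
So the \emph{antichain cardinality} $\sum_p\T_p^-=\#\max(I)$ is
$\qeq(1+q)/(1+q^2)$.
\end{example}

The central result of Defant, Hopkins, Poznanovi\'c, and Propp is a collection
of such congruences, in \S3 and \S5 of~\cite{DHPP}. In its most general form it
reads as follows, where $[n]_q=1+q+\dots+q^{n-1}$.

\begin{thm}[{\cite[\S3.3, \S5.4]{DHPP}}]\label{thm:main}
Let $P$ be a minuscule poset.
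\begin{enumerate}
\item[(a)] We have
$\displaystyle\sum_{p\in P}\T_p^-\qeq\frac{\sum_{p\in P}q^{\rk(p)}}{[\rk(P)+2]_q}$,
and the coefficients of the $\T^q_p$ have no poles in $[0,\infty)$. In
particular, $\sum_p\T_p^-\equiv\#P/(\rk(P)+2)$.
\item[(b)] We have $\sum_{p\in P}\one_p\equiv\#P/2$.
\end{enumerate}
\end{thm}

The proof in~\cite{DHPP} uses \emph{rook statistics}~\cite{CHHM,Hopkins} for
rectangles and shifted staircases, separately found formulas for double-tailed
diamonds, and a computer for $E_6$ and $E_7$. A uniform proof is requested
in~\cite[\S6.4]{DHPP}. The closest earlier work is that of Rush~\cite{Rush}, who
gave a short uniform proof of the case $q=1$ of~(a). For general $q$, the only
earlier proof we know is the case-by-case one.

Our proof treats all minuscule posets and all $q$ together. It has three steps.
We apply the standard description of the weight of an ideal to the ideal
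truncated at each rank. A summation by parts then gives a toggleability identity
for each solution of the recurrence $\varphi_{r-1}+\varphi_{r+1}=A\varphi_r$,
where $A$ is the adjacency matrix of the Dynkin diagram. Finally, we find the
solution we need by inverting one matrix. No result of~\cite{DHPP} is assumed.

Section~\ref{sec:background} recalls minuscule posets and proves that the
coefficients in these identities are unique. Section~\ref{sec:main} proves
Theorem~\ref{thm:main}; it uses only Lemmas~\ref{lem:weight}
and~\ref{lem:average}. Section~\ref{sec:families} derives the refinements and
the root poset results of~\cite{DHPP}, and Section~\ref{sec:final} contains some
closing remarks.

\section{Background}\label{sec:background}

\subsection{Minuscule posets}

Let $\Gamma$ be a connected simply laced Dynkin diagram with adjacency matrix
$A$. The Cartan matrix $C=2-A$ is positive definite. Since $\Gamma$ is a tree,
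the spectrum of $A$ is symmetric about $0$, so it lies in $(-2,2)$. We write
weights as vectors in $\RR^\Gamma$, taking the fundamental weights as the
standard basis vectors $e_i$, and we use the ordinary dot product. The simple
roots are then $Ce_i$, and the simple reflections are $\mu\mapsto\mu-\mu_iCe_i$.

A node $k$ is \emph{minuscule} if every vector in the Weyl group orbit of $e_k$
has all its coordinates in $\{-1,0,1\}$. Order this orbit by the cover relations
$\mu\lessdot\mu-Ce_i$ for $\mu_i=1$. We use the following classical
facts~\cite{Proctor,Stembridge}. The orbit is a distributive lattice with least
element $e_k$, so it is isomorphic to $\J(P)$ for some poset $P$. This poset is
self-dual and \emph{graded}: all its maximal chains have the same length
$\rk(P)$. The posets obtained in this way are the \emph{minuscule posets}
(multiply laced diagrams give no others). Minimal elements have rank $0$.

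The next lemma is known; see~\cite[Theorem~6.3]{RS}
and~\cite[Lemmas~3.1 and~3.2]{Rush}. We include a proof.

\begin{lemma}\label{lem:weight}
There is a coloring $\gamma\colon P\to\Gamma$ such that, writing
$e_p=e_{\gamma(p)}$, we have
\begin{equation}\label{eq:weight}
\sum_{p\in P}\T_p(I)\,e_p=e_k-C\sum_{p\in I}e_p\qquad\text{for all }I\in\J(P).
\end{equation}
Distinct elements of the same rank have distinct colors.
\end{lemma}

\begin{proof}
Let $\mu(I)$ be the weight corresponding to $I$. Label the edge from $I$ to
$I\cup\{p\}$ by $i$ if the weight drops by $Ce_i$ along it. As $\mu$ is
injective, the edges going up from a given ideal have distinct labels, and so do
the edges going down.

If $p\ne p'$ can both be added to $I$, the two routes from $I$ to
$I\cup\{p,p'\}$ carry the same pair of labels and start with different labels.
So the two edges that add $p$ have the same label. Any ideal to which $p$ can be
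added is reached from $\{x:x<p\}$ by adding elements other than $p$ one at a
time. Hence all edges that add $p$ have the same label, which we call
$\gamma(p)$.

The right side of~\eqref{eq:weight} is now $\mu(I)$. So is the left side,
because $\mu(I)_i$ is $1$ if an edge labeled $i$ goes up from $I$, is $-1$ if
one goes down, and is $0$ otherwise. Finally, all elements of rank $r$ can be
added to the ideal $\{x:\rk(x)<r\}$, so their colors are distinct.
\end{proof}

\subsection{Averaging and linear independence}

In this subsection $P$ is any finite poset, $q\geq0$ is a real number, and
$0^0=1$.

\begin{lemma}\label{lem:average}
For each $p\in P$, we have $\sum_{I\in\J(P)}q^{\#(P\setminus I)}\,\T^q_p(I)=0$.
\end{lemma}

\begin{proof}
For each $I$ with $p\in\min(P\setminus I)$, the terms of $I$ and $I\cup\{p\}$
cancel. All other terms are zero.
\end{proof}

\begin{prop}\label{prop:independence}
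The statistics $1$ and $\T^q_p$, for $p\in P$, are linearly independent.
\end{prop}

\begin{proof}
Suppose $c+\sum_p\pi(p)\T_p^q=0$. Lemma~\ref{lem:average} gives $c=0$. Writing
$\pi(X)=\sum_{p\in X}\pi(p)$, we get $\pi(\min(P\setminus I))=q\,\pi(\max(I))$
for all $I$. Let $M$ be the largest value of $\pi$ on an antichain. Both
$\max(I)$ and $\min(P\setminus I)$ range over all antichains, so $M=qM$.

Choose $I$ as large as possible such that $X=\max(I)$ has $\pi(X)=M$. Then
$Y=\min(P\setminus I)$ also has $\pi(Y)=M$. On $Z=X\sqcup Y$ we have $\pi\ge0$,
since deleting a negative element from $X$ or $Y$ would give a value above $M$.
As $Z$ contains no three-element chain, each of its elements is maximal or
minimal in $Z$. Hence
\[
\pi(\max(Z))+\pi(\min(Z))\ge\pi(Z)=2M,
\]
which forces $\pi(\max(Z))=M$. But $\max(Z)=\max(I\cup Y)$, so $Y=\varnothing$
by the choice of $I$, and $M=0$. Thus $\pi(p)\le0$ for all $p$. The same
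argument applies to $-\pi$.
\end{proof}

Proposition~\ref{prop:independence} was proved in~\cite[\S2.5]{DHPP} by
induction on $P$, and Lemma~\ref{lem:average} appears in that proof. Passing
from two antichains to the maximal and minimal elements of their union is the
device behind Dilworth's lattice of maximum antichains~\cite{Dilworth}.

\section{Minuscule posets}\label{sec:main}

Fix a minuscule poset $P$, colored as in Lemma~\ref{lem:weight}, and let
$m=\rk(P)$.

\subsection{Waves}

Given $I\in\J(P)$ and $r\in\mathbb{Z}$, let $x_r$, $u_r$, and $d_r$ be the sums
of $e_p$ over the elements $p$ of rank $r$ in $I$, in $\min(P\setminus I)$, and
in $\max(I)$, respectively.

\begin{lemma}\label{lem:local}
We have $u_0=e_k-x_0$, and
\begin{equation}\label{eq:local}
u_{r+1}-d_{r-1}=Ax_r-x_{r-1}-x_{r+1}\qquad\text{for }r\ge0.
\end{equation}
\end{lemma}

\begin{proof}
For $r\ge-1$, consider the ideal $I'=\{p\in I:\rk(p)\le r\}$. The set
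$\min(P\setminus I')$ consists of the elements of $I$ of rank $r+1$ and the
elements of $\min(P\setminus I)$ of rank at most $r+1$. The set $\max(I')$
consists of the elements of $I$ of rank $r$ and the elements of $\max(I)$ of
rank at most $r-1$. So~\eqref{eq:weight}, applied to $I'$, says that
\[
x_{r+1}+\sum_{s\le r+1}u_s-x_r-\sum_{s\le r-1}d_s=e_k-C\sum_{s\le r}x_s .
\]
The case $r=-1$ is the first claim. For the second, subtract the equation for
$r-1$ from the equation for $r$, and use $C=2-A$.
\end{proof}

A \emph{wave} is a sequence $\varphi=(\varphi_0,\varphi_1,\dots)$ of vectors in
$\RR(q)^\Gamma$ with
\[
\varphi_{r-1}+\varphi_{r+1}=A\varphi_r\qquad\text{for }r\ge1.
\]
The terms $\varphi_0$ and $\varphi_1$ can be chosen freely and determine the
rest. The shift $(S\varphi)_r=\varphi_{r+2}$ is a linear operator on waves, with
an integer matrix in the coordinates $(\varphi_0,\varphi_1)$. For $p\in P$, put
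$\varphi(p)=\varphi_{\rk(p)}\cdot e_p$.

\begin{lemma}\label{lem:wave}
For every wave $\varphi$, we have
\begin{equation}\label{eq:wave}
\sum_{p\in P}\bigl(\varphi(p)\,\T_p^+-(S\varphi)(p)\,\T_p^-\bigr)=\varphi_0\cdot e_k .
\end{equation}
\end{lemma}

\begin{proof}
Evaluated at $I$, the left side is
$\varphi_0\cdot u_0+\sum_{r\ge0}\varphi_{r+1}\cdot(u_{r+1}-d_{r-1})$.
By Lemma~\ref{lem:local} and the symmetry of $A$, this equals
\[
\varphi_0\cdot e_k+\sum_{r\ge0}(A\varphi_{r+1}-\varphi_r-\varphi_{r+2})\cdot x_r
=\varphi_0\cdot e_k.\qedhere
\]
\end{proof}

\subsection{Antichains}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
First take $I=P$ in~\eqref{eq:local}. The left side vanishes for $r\le m$, so
$x_0,\dots,x_m$ are the initial terms of a real wave $\rho$. Since the elements
of each rank have distinct colors, $\rho(p)=1$ for every $p\in P$.

Next, $S$ has no real eigenvalue $z\ge0$. Indeed, if $S\varphi=z\varphi$, then
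\[
(1+z)\varphi_0=A\varphi_1\qquad\text{and}\qquad(1+z)\varphi_1=A\varphi_2=zA\varphi_0,
\]
so $zA^2\varphi_0=(1+z)^2\varphi_0$. The eigenvalues of $A^2$ lie in $[0,4)$ and
$4z\le(1+z)^2$, so $\varphi_0=0$, and then $\varphi_1=0$.

Hence the wave $\varphi=(q-S)^{-1}\rho$ exists, and by Cramer's rule its entries
have no poles in $[0,\infty)$. It satisfies $(S\varphi)(p)=q\varphi(p)-1$,
so~\eqref{eq:wave} becomes
\begin{equation}\label{eq:result}
\sum_{p\in P}\T_p^-=\varphi_0\cdot e_k-\sum_{p\in P}\varphi(p)\,\T^q_p .
\end{equation}

It remains to identify the constant. For $-1\le r\le m$,
evaluate~\eqref{eq:result} at the ideal $\{x:\rk(x)\le r\}$, multiply by
$q^{m-r}$, and sum over $r$. Each $\T_p^q$ contributes only for $r=\rk(p)-1$ and
$r=\rk(p)$, and these two contributions cancel. Therefore
$[m+2]_q\,(\varphi_0\cdot e_k)=\sum_pq^{m-\rk(p)}$, which equals
$\sum_pq^{\rk(p)}$ by self-duality.
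\end{proof}

\begin{example}
For $[2]\times[2]$, the diagram is $A_3$, and the wave $\rho$ begins
$e_2,\ e_1+e_3,\ e_2,\ 0,\ -e_2,\ -e_1-e_3$. Thus $S^2\rho=-\rho$ and
$\varphi=(q\rho+S\rho)/(1+q^2)$. Equation~\eqref{eq:result} is the identity of
Example~\ref{ex:square}.
\end{example}

The homomesy of antichain cardinality on minuscule posets is due to Rush and
Wang~\cite{RW}, and the congruence at $q=1$ to Hopkins~\cite{Hopkins}. Rush's
uniform proof at $q=1$ also starts from~\eqref{eq:weight}, but continues by
using the fact that all the weights have the same length. Our last step, which
finds the constant, follows~\cite[\S5.4]{DHPP}.

\subsection{Order ideals}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Multiply~\eqref{eq:weight} by $C^{-1}$ and take the $i$-th coordinate. This gives
\begin{equation}\label{eq:colors}
\sum_{\gamma(p)=i}\one_p\equiv(C^{-1})_{ik}\qquad\text{for each }i\in\Gamma.
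\end{equation}
Summing over $i$, we get $\sum_p\one_p\equiv c$ for some constant $c$. By
Lemma~\ref{lem:average} at $q=1$, this constant is the mean size of an ideal,
which is $\#P/2$ by self-duality.
\end{proof}

The refinement~\eqref{eq:colors} is conjectured in~\cite[\S6.4]{DHPP}, and the
corresponding homomesy is in~\cite{RW}. We claim little novelty here, since
\eqref{eq:colors} follows at once from the two lemmas of~\cite{Rush} cited above.

\section{Rectangles, shifted staircases, and root posets}\label{sec:families}

The posets in this section are sets of boxes $(i,j)$, in row $i$ and column $j$,
ordered componentwise. For each of them, let $F_t=\sum_{j-i=t}\one_{i,j}$ count
the boxes of an ideal in the $t$-th \emph{file}. We repeatedly use
$\T_p^+\qeq q\T_p^-$. We divide only by polynomials that are positive on
$[0,\infty)$, so every congruence $\qeq$ below can be specialized to any real
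$q\ge0$.

\subsection{The rectangle}

Let $P=[a]\times[b]$, and put $f_i^\pm=\sum_j\T^\pm_{i,j}$ and
$g_j^\pm=\sum_i\T^\pm_{i,j}$.

\begin{thm}\label{thm:rect}
We have $f_i^-\qeq q^{a-i}[b]_q/[a+b]_q$ and $g_j^-\qeq q^{b-j}[a]_q/[a+b]_q$.
Also, $F_t\equiv a(b-t)/(a+b)$ for $0\le t<b$, and $F_t\equiv b(a+t)/(a+b)$ for
$-a<t<0$.
\end{thm}

\begin{proof}
For $i<a$ and $j<b$, we have
\begin{equation}\label{eq:rows}
f_i^-=f_{i+1}^+,\qquad g_j^-=g_{j+1}^+,\qquad f_1^++g_b^-=1,\qquad g_1^++f_a^-=1.
\end{equation}
Indeed, $f_i^-$ and $f_{i+1}^+$ both indicate that row $i$ of $I$ is longer than
row $i+1$, while $g_b^-$ and $1-f_1^+$ both indicate that $(1,b)\in I$. The
other two identities are the transposes of these. It follows that
$f_i^-\qeq q^{a-i}f_a^-$, $g_j^-\qeq q^{b-j}g_b^-$, and $g_b^-\qeq1-q^af_a^-$.
Since $\sum_if_i^-=\sum_jg_j^-$, we get $[a]_qf_a^-\qeq[b]_q(1-q^af_a^-)$, that
is, $[a+b]_qf_a^-\qeq[b]_q$. This proves the claim for rows, and the claim for
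columns follows by symmetry.

The rectangle is the minuscule poset for $\Gamma=A_{a+b-1}$ and $k=a$. In the
usual coordinates, the ideal with row lengths $\ell_i$ has weight
$\sum_i\varepsilon_{\ell_i+a+1-i}$, so the box $(i,j)$ has color $a+j-i$. The
claim for files is now~\eqref{eq:colors}, because
$(C^{-1})_{ss'}=s(a+b-s')/(a+b)$ for $s\le s'$.
\end{proof}

For later use, we note that in this case~\eqref{eq:weight} reads
\begin{equation}\label{eq:files}
\sum_{j-i=t}\T_{i,j}+2F_t-F_{t-1}-F_{t+1}=\delta_{t,0}\qquad(-a<t<b).
\end{equation}

The homomesies at $q=1$ are due to Propp and Roby~\cite{PR}, and the congruences
to~\cite{CHHM,DHPP}. The relations~\eqref{eq:rows} express the rotation of the
Stanley--Thomas word~\cite{PR}. The first of them is also used in~\cite{DHPP},
together with a rook computation of the total.

\subsection{The type A root poset}

Let $P=\Phi^+(A_n)=\{(i,j)\in[n]^2:i+j>n\}$. Let $f_i^\pm$ and $h_i^\pm$ be the
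sums of $\T^\pm_p$ over row $i$ and over column $n+1-i$ of $P$, respectively,
and put $H_i=f_i^-+h_i^-$.

\begin{thm}\label{thm:A}
We have $H_i\equiv1$ for all $i\in[n]$, and $2F_t-F_{t-1}-F_{t+1}\equiv1$ for
$t=n-1,n-3,\dots,1-n$. Moreover,
\[
\sum_p\T_p^-\equiv\frac n2,\qquad
\sum_p(-1)^{\rk(p)}\one_p\equiv\frac n2,\qquad
\frac12\sum_{i=1}^n(-1)^{i-1}H_i\qeq\frac{1+(-1)^{n-1}}{2(1+q)} .
\]
\end{thm}

\begin{proof}
Extend $I\in\J(P)$ to the ideal $\hat I=I\cup\{(i,j):i+j\le n\}$ of the square
$[n]^2$. The boxes that can be added are unchanged, and the only possible new
maximal boxes are the $(i,n-i)$. Let $\eta_i$ indicate that $(i,n-i)$ is maximal
in $\hat I$. Applied to $\hat I$, \eqref{eq:rows} gives
\[
f_i^-+\eta_i=f_{i+1}^+,\qquad h_{i+1}^-+\eta_i=h_i^+,\qquad
f_1^++h_1^-=1,\qquad h_n^++f_n^-=1 .
\]
So $U_i=f_i^++h_i^-$ and $V_i=f_i^-+h_i^+$ satisfy $U_1=V_n=1$ and $V_i=U_{i+1}$
for $i<n$. Since $U_i\equiv H_i\equiv V_i$, we get $H_i\equiv1$, and summing
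over $i$ gives $2\sum_p\T_p^-\equiv n$. Since $U_i+V_i\qeq(1+q)H_i$, telescoping
gives $(1+q)\sum_i(-1)^{i-1}H_i\qeq1+(-1)^{n-1}$.

For the listed values of $t$, file $t$ contains no box $(i,n-i)$. Also, passing
from $I$ to $\hat I$ changes each file count by a constant. So the left side
of~\eqref{eq:files}, computed in $P$, is constant on $\J(P)$. Its value at
$\varnothing$ is $1$, whence $2F_t-F_{t-1}-F_{t+1}\equiv1$. The sum of these $n$
statistics is $2\sum_p(-1)^{\rk(p)}\one_p$.
\end{proof}

The homomesies of the two cardinalities were found in~\cite{AST}
and~\cite{Haddadan}. The congruences are proved with rooks in~\cite{CHHM}
and~\cite[\S3.4, \S5.5]{DHPP}.

\subsection{The shifted staircase and the type B root poset}

Let $Q$ be $[n]^2$ or $\Phi^+(A_{2n-1})$, and let $P=\{(i,j)\in Q:i\le j\}$.
Then $P$ is the shifted staircase or $\Phi^+(B_n)$, respectively. The ideals of
$P$ correspond to the symmetric ideals of $Q$, and the statistics $\T^\pm$ and
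$\one$ of the boxes $(i,j)$ and $(j,i)$ of $Q$ become those of the box $(i,j)$
of $P$. So every congruence on $Q$ \emph{folds} to a congruence on $P$.

\begin{thm}\label{thm:fold}
For both posets, $\sum_i\T_{i,i}^-\qeq1/(1+q)$. For the shifted staircase,
\[
\sum_{j\le i}\T^-_{j,i}+\sum_{j>i}\T^-_{i,j}\qeq q^{n-i}\frac{[n]_q}{[2n]_q}
\quad(1\le i\le n),\qquad F_t\equiv\frac{n-t}2\quad(0\le t<n).
\]
For $\Phi^+(B_n)$, we have $\sum_p\T_p^-\equiv n/2$, $2F_0-2F_1\equiv1$, and
$2F_t-F_{t-1}-F_{t+1}\equiv1$ for $t=2,4,\dots,2n-2$. The folded statistics
$H_i$ satisfy
$\sum_{i<n}(-1)^{i-1}H_i+\frac12(-1)^{n-1}H_n\qeq1/(1+q)$.
\end{thm}

\begin{proof}
Files $0$ and $1$ of $P$ together form an alternating chain with both ends on
the diagonal. This chain contains every cover relation that involves a diagonal
box, and an ideal meets it in an initial segment. So exactly one diagonal box
can be added or removed: $\sum_i(\T^+_{i,i}+\T^-_{i,i})=1$. This gives the first
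claim.

The other claims come from folding Theorems~\ref{thm:rect} and~\ref{thm:A}. For
$\Phi^+(B_n)$, note that $H_i$ and $H_{2n-i}$ fold to the same statistic, and
that the antichain congruence folds to
$2\sum_p\T_p^--\sum_i\T^-_{i,i}\equiv(2n-1)/2$.
\end{proof}

Folding and the diagonal identity are taken from~\cite[\S3.2, \S5.3]{DHPP}.

\section{Final remarks}\label{sec:final}

\subsection{Further consequences}

In the derivation of~\eqref{eq:result}, we may replace $\rho$ by any real wave
$\psi$. Hence $\sum_p\psi(p)\T^-_p$ is $\qeq$ to a constant for every such
$\psi$, on every minuscule poset. For the dimensions of the spaces of such
statistics at $q=1$, for the four families of Section~\ref{sec:families},
see~\cite{ADM}.

The passage from congruences to homomesies of piecewise-linear, birational, and
$q$-rowmotion is a separate matter, treated in~\cite[\S4, \S5.1]{DHPP}. Those
arguments apply unchanged, and we have not reproved them.

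\subsection{Related ideas}

Waves are not new objects. Each is a pair of additive functions on the
repetition quiver of $\Gamma$, and $S$ acts on them as a Coxeter transformation.
From this point of view $\rho$ is a hammock function~\cite{RV}; minuscule posets
are placed in Auslander--Reiten quivers in~\cite{GPT}. Recording both the color
and the rank of each addable and removable element, as in Lemma~\ref{lem:local},
is familiar from the theory of $q$-characters~\cite{FR}. These ideas suggested
the proof, but it uses no result from either theory.

\end{document}
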